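\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Structural Stability of Supersonic Contact Discontinuities in Three-Dimensional Steady Flows without Nash--Moser Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Yu that weakly stable supersonic contact discontinuities in three-dimensional steady isentropic flows are structurally stable. The flows on the two sides of the front are solved separately with a dissipative boundary condition, which leaves two scalar equations on the front. These equations are coercive despite the weak stability, because at the critical frequencies the wave running into the front is one derivative smoother than the solution. Existence follows from Brouwer's theorem, and uniqueness from the same estimate. Neither the Nash--Moser scheme nor the earlier linear stability theorem is used. For data of order $s$ the solution lies in $H^{\lfloor s\rfloor-3}$, compared with $H^{s-7}$ in the original theorem.
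\end{abstract}

\tableofcontents

\section{Introduction}

The steady motion of an inviscid isentropic gas in three space variables is governed by
\begin{equation}\label{euler}
\operatorname{div}(\rho\mathbf u)=0,\qquad \operatorname{div}(\rho\,\mathbf u\otimes\mathbf u)+\nabla p=0 .
\end{equation}
Here $\mathbf u=(u,v,w)$ is the velocity, $\rho$ is the density, and the pressure law $p(\rho)$ is smooth with $c^2=p'(\rho)>0$. For smooth $U=(u,v,w,p)^T$ the system has the symmetric form
\[
A_1(U)\pd_xU+A_2(U)\pd_yU+A_3(U)\pd_zU=0,\qquad
A_j=\begin{pmatrix}\rho\mathbf u_jI&\mathbf e_j\\ \mathbf e_j^T&\mathbf u_j/(\rho c^2)\end{pmatrix}.
\]
If $u>c$, then $A_1>0$ and $x$ plays the role of time.

The multidimensional theory of elementary waves goes back to Majda \cite{Ma} for shocks and Alinhac \cite{Al} for rarefaction waves. Unsteady vortex sheets are unstable in three dimensions \cite{FM}. In two dimensions they are weakly stable at large Mach number \cite{Mi}, with amplification of waves at certain angles of incidence \cite{AM}. Coulombel and Secchi proved a linear estimate with loss of one derivative \cite{CS1}, then existence by a Nash--Moser scheme \cite{CS2}, and then uniqueness \cite{CS3}. Nash--Moser schemes also underlie the results on current-vortex sheets \cite{CW,Tr} and on nonisentropic flows \cite{MTW}. Morando, Secchi and Trebeschi \cite{MST} asked for other methods and derived an equation for the front in the case of constant coefficients.

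For \eqref{euler}, Wang and Yu \cite{WY1} found the conditions for weak stability of a planar contact discontinuity, and proved an $L^2$ estimate for the linearized problem by means of degenerate Kreiss symmetrizers. From it they derived in \cite{WY2} tame estimates and, through a Nash--Moser--H\"ormander scheme with modified states, the nonlinear stability theorem. We know of no other proof of that theorem.

Our aim is to prove it directly, in three steps.
\begin{enumerate}
\item We prescribe the front $\psi$ and one more boundary function $\pi$, and solve each side by Picard iteration with a strictly dissipative boundary condition. Two scalar equations $\cF^\pm(\pi,\psi)=0$ remain.
\item We show that these equations are coercive. Away from the zeros of the Lopatinskii determinant it suffices to compare them with the equations for constant coefficients. Near the zeros one derivative is missing, and we recover it from the extra smoothness of the incoming wave.
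\item We solve the Galerkin approximations of $\cF^\pm=0$ by Brouwer's theorem and pass to a weak limit.
\end{enumerate}
No linearized two-sided problem has to be solved. The proof therefore needs no dual problem, good unknown, modified state or accumulated errors. Besides textbook analysis, we quote only the paradifferential calculus and the solvability of noncharacteristic dissipative problems.

Several ingredients come from earlier work. The use of the vorticity follows \cite{CS2,WY2}, and the noncharacteristic regularization is Schochet's \cite{Sc}. The reduction to a wave equation and a symbol on the front is close to \cite{MST}. The multiplier at glancing points is a scalar form of Kreiss's symmetrizer \cite{Kr}. Lemma \ref{incoming} combines a decoupling of order $-1$, as in \cite{Ta,Co,CS1}, with H\"ormander's positive commutator method \cite{Ho1}; it is a boundary version of Bony's propagation theorem \cite{Bo}. That paralinearization can replace Nash--Moser iteration is known in other settings \cite{Ho2,AS}. Existence by coercivity and Galerkin approximation is in the spirit of Kato and Lai \cite{KL}. What is new here is the decoupling in the first step and the coercive form in the second.

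Section 2 states the problem and the theorem. Section 3 proves the coercive estimate. Section 4 treats the initial data and sets up the approximation scheme. Section 5 proves convergence and uniqueness.

\section{Formulation of the Problem and Main Result}

Two smooth flows $U^\pm$ in $\{\pm(y-\psi(x,z))>0\}$ form a contact discontinuity if
\[
\psi_xu^\pm-v^\pm+\psi_zw^\pm=0,\qquad p^+=p^-\qquad\text{on }\{y=\psi\}.
\]
As in \cite{WY2}, write the physical variable $y$ as $\Psi^\pm(x,y,z)$ with a new variable $y>0$, where $\Psi^\pm|_{y=0}=\psi$ and $\pm\Psi^\pm_y$ is bounded below by a positive constant. The problem is
\begin{equation}\label{problem}
\begin{cases}
A_1U^\pm_x+(\Psi_y^\pm)^{-1}(A_2-\Psi^\pm_xA_1-\Psi^\pm_zA_3)U^\pm_y+A_3U^\pm_z=0,& x>0,\ y>0,\\
u^\pm\Psi_x^\pm-v^\pm+w^\pm\Psi^\pm_z=0,& x>0,\ y\ge0,\\
\Psi^+=\Psi^-,\quad p^+=p^-,& y=0,\\
U^\pm=U_0^\pm,\quad \Psi^\pm=\pm y+\tilde\Psi_0^\pm,& x=0.
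\end{cases}
\end{equation}
Here $\tilde\Psi_0^\pm$ extends the initial front $\psi_0(z)$, with $\|\tilde\Psi^\pm_0\|_{H^{s+1/2}(\R^2_+)}\le C\|\psi_0\|_{H^s(\R)}$. The equations determine $U^\pm_j=\pd_x^jU^\pm|_{x=0}$ and $\Psi_j^\pm=\pd_x^j\Psi^\pm|_{x=0}$ from the data. The data are \emph{compatible up to order $s-1$} if $\Psi_j^+=\Psi_j^-$ and $p_j^+=p_j^-$ on $y=0$ for all integers $0\le j\le s-1$.

The background is $\bar U_\pm=(\bar u_\pm,0,\bar w_\pm,\bar p)^T$ with $\psi=0$. The indices $+,-$ correspond to $r,l$ in \cite{WY2}. Put $\bar a_\pm=(\bar u_\pm,\bar w_\pm)$. The hypotheses of \cite{WY2} are
\begin{gather}
\bar u_\pm>\bar c,\qquad \bar w_+\bar w_-<0,\qquad \bar w_\pm^2>\bar c^2,\qquad
\frac{\bar c^2}{\bar u_+^2}+\frac{\bar c^2}{\bar u_-^2}<1,\label{S1}\\
\min_{\theta}\ \sum_\pm\frac{\bar c^2}{(\bar u_\pm\sin\theta-\bar w_\pm\cos\theta)^2}<1,\label{S2}\\
(\bar u_-\bar w_+-\bar u_+\bar w_-)^2\ne2\bar c^2|\bar a_++\bar a_-|^2,\label{S3}
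\end{gather}
where $\theta$ ranges strictly between the two angles $\arctan(\bar w_\pm/\bar u_\pm)$. Let $\Omega_X=[0,X]\times\R^+_y\times\R_z$.

\begin{theorem}\label{main}
Assume \eqref{S1}--\eqref{S3}, fix $s>27/2$ and put $k=\lfloor s\rfloor-3$. There is $\delta>0$ with the following property. If the data are compatible up to order $s-1$ and
\[
\|U_0^\pm-\bar U_\pm\|_{H^{s-1/2}(\R^2_+)}+\|\psi_0\|_{H^s(\R)}\le\delta,
\]
then \eqref{problem} has a solution with $U^\pm-\bar U_\pm,\ \Psi^\pm\mp y\in H^k(\Omega_1)$. For each $0<X\le1$ it is the only solution with $U^\pm-\bar U_\pm,\ \Psi^\pm\mp y\in H^{s-7}(\Omega_X)$.
\end{theorem}

Since $k>s-4$, this contains Theorem 2.1 of \cite{WY2}.

\section{Estimates of Linear Problems}

\subsection{The linear operator and the symbolic calculus}

Until the last step we flatten the front by a translation. On the side $\pm$, take $\pm(y-\psi)$ as the new $y$, starting from the physical variable, and take $\pm v$ as the new $v$. Let $h$ be the enthalpy, with $dh=dp/\rho$ and $h(\bar p)=0$. Write $x'=(x,z)$ and
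\[
W=(V,h),\qquad V=(V',v),\qquad V'=(u,w)-\bar a .
\]
Tangential components are listed first, and the index $\pm$ is often omitted. For coefficients $P=(a,b,q,\kappa)\in\R^2\times\R\times\R^2\times\R$ set
\begin{gather*}
N=(-q,1),\qquad n=N\cdot V,\qquad D=a\cdot\nabla'+b\pd_y,\qquad \nabla^q=(\nabla',0)+N\pd_y,\\
L_PW=(DV+\nabla^qh,\ \kappa Dh+\nabla^q\cdot V)=B_1\pd_xW+B_2\pd_yW+B_3\pd_zW .
\end{gather*}
The matrices $B_j$ are symmetric. The free boundary problem becomes
\begin{equation}\label{flat}
\begin{cases}
L_PW=0,\quad P=(\bar a+V',\ v-a\cdot q,\ \pm\nabla'\psi,\ c^{-2}(h)),& y>0,\\
n^\pm=\pm\bar a_\pm\cdot\nabla'\psi,\quad h^+=h^-,& y=0 .
\end{cases}
\end{equation}
The background is $\bar P=(\bar a,0,0,\bar c^{-2})$.

We work in $\Omega=\{y>0\}$ with $x\in\R$, in the spaces $H^j_*=e^xH^j$. Their norms are $\|\cdot\|_j$ on $\Omega$ and $|\cdot|_j$ on the boundary, where the scalar product is $\langle\cdot,\cdot\rangle_j$. Let $\|\cdot\|_{i,j}$ be the norm of $H^i(\R_y^+;H^j_*(\R^2))$, and put
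\[
[W]_j=\|W\|_j+|h|_j+|n|_j .
\]
Coefficients are measured in the unweighted space $\cX^j=H^j(\Omega)+H^j(\R^2)$, whose second summand consists of functions independent of $y$.

Throughout, $k\ge10$ is the integer of Theorem \ref{main}, $m\in\{1,k\}$, and $\ep$ is small. We call $P$ \emph{admissible} if $q$ is independent of $y$, $b=0$ on $y=0$, and for some $R\ge1$
\begin{equation}\label{adm}
P=\bar P\ \text{ for }|x|\ge2R,\qquad |P-\bar P|\le\ep,\qquad|\nabla^jP|\le\ep/R\quad(j=1,2,3).
\end{equation}
In estimates of order $k$ or more we also require $\|P-\bar P\|_{\cX^k}\le\ep$. The constants $C,c_0>0$ never depend on $\ep$ or $R$. The parameter $R$ is needed only for uniqueness.

If $B$ is a smooth function of $P$ and $|\alpha|\le m$, then
\begin{equation}\label{comm}
\|[\pd^\alpha,B]\nabla W\|_0+|[\pd_{x'}^\alpha,q]V'|_0\le C\ep\|W\|_m .
\end{equation}
For $|\alpha|\le k+2$ the bound is $C\ep\|W\|_{k+2}+C\|P-\bar P\|_{\cX^{k+2}}\|W\|_k$. Indeed, in each Leibniz term one factor carries at most $k-2$ derivatives and is bounded by Sobolev's inequality. When this factor comes from $W$, it also lies in $L^2_yL^\infty_{x'}$.

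Fourier multipliers and paradifferential operators $T_a$ act in $x'$ and are conjugated by $e^x$. Thus $\nabla'$ has the symbol $\zeta=(1+i\xi_1,i\xi_2)$. Put $\Lambda=|\zeta|$. A star denotes the adjoint or complex conjugate. The class $\Gamma^l_j$ consists of the symbols with $\|\pd_\xi^\alpha a(\cdot,\xi)\|_{W^{j,\infty}}\le C_\alpha\Lambda^{l-|\alpha|}$. A symbol has \emph{size $\ep$} if these constants are $O(\ep)$. We write $O_l$ for an operator of order $l$, bounded uniformly in $y$. We use the following standard facts; see \cite{Bo} and \cite[Chapters 5 and 6]{Me}. The last two are stated without the weight.

\begin{itemize}
\item[(P1)] $T_a=O_l$ for $a\in\Gamma_0^l$. If $b$ is independent of $x'$, then $T_b$ is the multiplier $b$ and $T_aT_b=T_{ab}$.
\item[(P2)] For $a\in\Gamma^l_1$ and $b\in\Gamma_1^{l'}$, we have $T_aT_b=T_{ab}+O_{l+l'-1}$ and $T_a^*=T_{a^*}+O_{l-1}$. For $a\in\Gamma^l_2$ and $b\in\Gamma_2^{l'}$,
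\[
T_aT_b=T_{ab-i\pd_\xi a\cdot\pd_{x'}b}+O_{l+l'-2},\qquad T_a^*=T_{a^*-i\pd_\xi\cdot\pd_{x'}a^*}+O_{l-2}.
\]
The remainders are bounded by products of seminorms. By (P1), the remainder in a composition is $O(\ep)$ if $b$ differs by size $\ep$ from a symbol independent of $x'$.
\item[(P3)] For a function $a(x')$, we have $\|(a-T_a)g\|_{H^2}\le C\|a\|_{W^{2,\infty}}\|g\|_{L^2}$. Its commutator with a multiplier in $\Gamma^1_0$ has norm at most $C\|a\|_{W^{1,\infty}}$ on $L^2$.
\item[(P4)] $\|ag-T_ag-T_ga\|_{H^{k+1}}\le C\|a\|_{W^{2,\infty}}\|g\|_{H^{k-1}}$. If $G(x,Y)$ is smooth, has compact support in $x$ and vanishes at $Y=0$, then $\|G(x,Y)-T_{\pd_YG}Y\|_{H^{k+1}}\le C\|Y\|_{H^{k-1}}$ for $\|Y\|_{H^{k-1}}\le1$.
\end{itemize}

We need two consequences of (P2). If $a\in\Gamma_1^1$ and $\Re a\in\Gamma^0_0$ have size $\ep$, then
\begin{equation}\label{skew}
|\Re\langle T_ag,g\rangle_j|\le C\ep|g|_j^2 .
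\end{equation}
If $a,b\in\Gamma_2^l$ are real, then
\begin{equation}\label{real}
\Re\langle T_ag,T_bg\rangle_0=\Re\langle T_{ab}g,g\rangle_0+O(|g|_{l-1}^2),
\end{equation}
with a constant bounded by the product of their seminorms. The reason is that the term of order $2l-1$ in $T_b^*T_a$ is imaginary, so its self-adjoint part has order $2l-2$.

\subsection{The Lopatinskii determinant}

For the moment let $\zeta=(\zeta_1,i\xi_2)\neq0$ with any $\Re\zeta_1\ge0$. On each side put
\[
d=\bar a\cdot\zeta,\qquad \mu^2=\bar c^{-2}d^2-\zeta\cdot\zeta=\beta(\zeta_1-i\tau_1\xi_2)(\zeta_1-i\tau_2\xi_2).
\]
Since $\bar u>\bar c$, we have $\beta>0$ and $\tau_1<-\bar w/\bar u<\tau_2$. Define $\mu$ by taking the principal square root of each factor. Then $\Re\mu\ge\sqrt\beta\,\Re\zeta_1$.

A real frequency $\xi$ is \emph{hyperbolic} if $\mu^2<0$ at $\zeta=i\xi$. There $\mu$ is holomorphic, $\pd_{\zeta_1}\mu>0$, and $\Im\mu$ has the sign of $\Im d\neq0$. At the other real frequencies $\mu$ is real, $d$ is imaginary, and they do not both vanish. Hence $d+\mu$ never vanishes, and we may set
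\[
r=\frac{\mu}{d+\mu},\qquad\sigma=\frac{d^2}{d+\mu},\qquad\Delta=r_-\sigma_++r_+\sigma_- .
\]
These functions are continuous and homogeneous of degrees $0$, $1$ and $1$. The next lemma recovers the part of the root analysis of \cite{WY1} that we need.

\begin{lemma}\label{roots}
The functions $r_+$ and $r_-$ have no common zero. The zeros of $\Delta$ form finitely many rays $\zeta=i\xi$. They are hyperbolic for both sides, and $\pd_{\zeta_1}\Delta$ is real and nonzero on them.
\end{lemma}

\begin{proof}
If $\xi_2=0$, then $d_\pm$ and $\mu_\pm$ are positive multiples of $\zeta_1$, and there are no zeros. By homogeneity and conjugation we may therefore take $\zeta=i(\tau,1)$. Put $\alpha_\pm=(\bar u_\pm\tau+\bar w_\pm)/\bar c$, so that $\mu_\pm^2=1+\tau^2-\alpha_\pm^2$. The numerator of $\Delta$ is
\begin{equation}\label{det}
\mu_-d_+^2+\mu_+d_-^2=\bar c^2(\mu_++\mu_-)(\mu_+\mu_-+\zeta\cdot\zeta).
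\end{equation}
The last factor times $\mu_+\mu_--\zeta\cdot\zeta$ equals
\[
Q(\tau)=\alpha_+^2\alpha_-^2-(1+\tau^2)(\alpha_+^2+\alpha_-^2).
\]
By \eqref{S1}, this quartic has a positive leading coefficient and is negative at the two distinct points $-\bar w_\pm/\bar u_\pm$. By \eqref{S2} with $\tau=-\tan\theta$, it is positive at some $\tau_*$ between them. So $Q$ has four simple real roots.

At each real $\tau$ with $Q(\tau)\ge0$ we have $\alpha_\pm^2>1+\tau^2$. Thus the zeros of the last factor in \eqref{det} are hyperbolic and simple. Moreover $\tau_*$ separates the two intervals $\{\mu_\pm^2\ge0\}$, so $\mu_+$ and $\mu_-$ have no common zero.

If $\mu_++\mu_-=0$, then $\Re\mu_\pm=0$. Hence $\tau$ is real and hyperbolic for both sides, and $\alpha_+=-\alpha_-$. This zero is simple because $\pd_{\zeta_1}\mu_\pm>0$. If both factors vanished, we would have $(\tau,1)\perp\bar a_++\bar a_-$ and $\alpha_\pm^2=2(1+\tau^2)$, which is excluded by \eqref{S3}. Finally, $\Delta$ is imaginary at frequencies that are hyperbolic for both sides, so $\pd_{\zeta_1}\Delta$ is real there.
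\end{proof}

From now on $\zeta=(1+i\xi_1,i\xi_2)$ again. Let $\cV$ be the symmetric set of those $\xi$ that are large and whose direction is close to a zero of $\Delta$. By Taylor's formula in $\zeta_1$, we have $\varsigma\Re\Delta\ge c_0$ on $\cV$ for a locally constant even sign $\varsigma$. Choose even symbols $\chi,\chi_0,\chi_1,\chi_2$ of order $0$, depending only on $\xi$, with values in $[0,1]$ and support in $\cV$. We require that $\chi=1$ on a smaller set of the same form as $\cV$, and that each of the others equals $1$ on the support of its predecessor. By homogeneity and compactness,
\begin{equation}\label{ell}
|r_+|^2+|r_-|^2\ge c_0,\qquad|\Delta|+\chi\Lambda\ge c_0\Lambda .
\end{equation}

For $\xi\in\cV$ and $P$ near $\bar P$, let $\lambda_P$ be the simple root near $\mu$ of
\[
\kappa d_P^2=K\cdot K,\qquad\text{where}\quad d_P=a\cdot\zeta+b\lambda_P,\quad K=(\zeta,0)+\lambda_PN .
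\]
Put $\mu_P=K\cdot N$, and form $r_P,\sigma_P,\Delta_P$ from $d_P$ and $\mu_P$ as above. On the boundary, $d_P=a\cdot\zeta$ is defined for all $\xi$. If $\zeta$ is replaced by $i\xi$, then $\lambda_P$ becomes $i\nu(P,\xi)$ with $\nu$ real, and $\Delta_P$ becomes imaginary. Hence, on $\cV$,
\begin{equation}\label{hyp}
\lambda_P-i\nu\ \text{ and }\ \Re\Delta_P\ \text{ are symbols of order }0,\qquad\pd_{\xi_1}\nu\ge c_0 .
\end{equation}

\subsection{The coercive estimate}

For a pair $\cF=(\cF^+,\cF^-)$ of boundary functions set
\begin{gather*}
S_\pm=(1-\chi_1)r_\pm+T_{\chi_1r_{P^\pm}},\qquad M=\Delta+\varsigma\chi^2\Lambda^2,\\
\cG_1=r_+^*\cF^++r_-^*\cF^-,\qquad\cG_2=S_-\cF^+-S_+\cF^-,\\
\mathcal B(\cF;\pi,\psi)=\beta_0\langle\cG_1,\pi\rangle_m-\langle\cG_2,M\psi\rangle_m ,
\end{gather*}
where $\beta_0>0$ is a small constant. All these operators preserve real functions, provided $T$ is defined with an even cutoff. The symbol $M$ never vanishes. Since $S_\pm=r_\pm+\ep O_0$, \eqref{ell} shows that $\cF\mapsto(\cG_1,\cG_2)$ is invertible on $H^m_*$. Write $\mathbb B=B_1\zeta_1+B_3\zeta_2$.

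\begin{theorem}\label{coercive}
Let $P^\pm$ be admissible, and let $W^\pm\in H_*^{m+2}$, $\pi\in H_*^m$ and $\psi\in H_*^{m+2}$ be real. Put $\cF^\pm=\pi-h^\pm|_{y=0}$ and $\cN=|\pi|_m+|\psi|_{m+1}$. Suppose that on both sides
\begin{equation}\label{para}
T_{B_2}\pd_yW+T_{\mathbb B}W=T_EW+F_1+F_2,\qquad\|E\|_{W^{1,\infty}(\Omega)}\le\ep,
\end{equation}
and that
\begin{gather}
\|L_PW\|_m+|n-\cF\mp d\psi|_m\le\cR,\label{Ha}\\
\|F_1\|_{0,m+1}+\|F_2\|_{1,m}+|T_N\cdot V-\cF\mp T_{d_P}\psi|_{m+1}\le\cR.\label{Hb}
\end{gather}
If $\ep$ is small enough, then
\[
[W]_m\le C(\cN+\cR),\qquad\mathcal B(\cF;\pi,\psi)\ge c_0\cN^2-C\cR^2 .
\]
\end{theorem}

To see why this should hold, take $P=\bar P$ and $\cR=0$. Then $dn=\mu h$ on the boundary, so $\cF^\pm=r_\pm\pi\mp\sigma_\pm\psi$ and $\cG_2=-\Delta\psi$. Lemma \ref{trace} shows that the relation $dn=\mu h$ persists with a small error. Lemma \ref{incoming} shows that on $\cV$ its version with variable coefficients holds with a smoother error.

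\subsubsection{Estimate on one side}

\begin{lemma}\label{oneside}
Let $P$ be admissible. For $j\in\{0,1,k\}$ and $W\in H_*^{j+1}$,
\begin{equation}\label{energy}
[W]_j\le C(\|L_PW\|_j+|h+n|_j).
\end{equation}
If $P-\bar P\in\cX^{k+2}$ and $F,g$ are smooth with compact support, then the problem $L_PW=F$, $(h+n)|_{y=0}=g$ has a solution with
\begin{equation}\label{energy2}
[W]_{k+2}\le C\big(\|F\|_{k+2}+|g|_{k+2}+\|P-\bar P\|_{\cX^{k+2}}(\|F\|_k+|g|_k)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $F=L_PW=(F',F_v,F_h)$. On the boundary,
\[
-B_2W\cdot W=h^2+n^2-(h+n)^2-b(|V|^2+\kappa h^2).
\]
Since $B_1>0$, multiplication by $e^{-2x}W$ gives the case $j=0$. Applied to $\pd_{x'}^\alpha W$, this case bounds the tangential derivatives and the two traces, up to the commutators \eqref{comm}.

The vorticity $\omega=\pd_yV'-(\nabla'-q\pd_y)v$ satisfies
\[
D\omega=\pd_yF'-(\nabla'-q\pd_y)F_v+\text{(terms bilinear in }\nabla P,\nabla W).
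\]
As $D$ is tangent to the boundary, we may differentiate in all directions and multiply by $e^{-2x}\pd^\alpha\omega$. This gives $\|\omega\|_{j-1}\le C(\|F\|_j+\ep\|W\|_j)$. Up to terms of the form $(P-\bar P)\nabla W$, with smooth factors, we have
\[
\pd_yh=F_v-dv,\qquad\pd_yv=F_h-\nabla'\cdot V'-\bar c^{-2}dh,\qquad\pd_yV'=\omega+\nabla'v .
\]
Induction on the number of normal derivatives now gives \eqref{energy} with an additional term $C\ep\|W\|_j$, which is absorbed. The same argument with $j=k+2$ gives \eqref{energy2}.

These estimates also hold on $\{x<T\}$, uniformly in $T$. They remain true if $b\le0$ on the boundary and a small constant is added to $b$, because the new boundary terms have the good sign. For existence, approximate $P$ by smooth coefficients with $b$ strictly negative on the boundary. Then $B_2$ is invertible there with one positive eigenvalue, and the boundary condition is maximal and strictly dissipative. Such a noncharacteristic symmetric problem has, for smooth compactly supported data, a smooth solution that vanishes in the past and propagates at finite speed \cite{RM}, \cite[Chapter 9]{BS}. The uniform estimates allow us to take a weak limit.
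\end{proof}

\subsubsection{Estimate of the traces at all frequencies}

\begin{lemma}\label{trace}
For each small $\eta>0$, if $P$ is admissible with $\ep\le\ep(\eta)$ and $W\in H_*^{m+2}$, then
\[
|dn-\mu h|_{m-1}\le C\eta[W]_m+C_\eta\|L_PW\|_m .
\]
\end{lemma}

\begin{proof}
The case $m=k$ follows by applying the case $m=1$ to $\pd_{x'}^\alpha W$, $|\alpha|\le k-1$, and using \eqref{comm}. So let $m=1$, $F=L_PW=(F_V,F_h)$ and $\mathcal A=[W]_1+\|F\|_1$. Computing $DF_h-\nabla^q\cdot F_V$ in $\Omega$, and $N\cdot F_V$ on the boundary, we find
\begin{equation}\label{wave}
(\mu^2-\pd_y^2)h=\sum e_{ij}\pd_i\pd_jh+F_0,\qquad\|F_0\|_0+|h_y+dn|_0\le C(\|F\|_1+\ep[W]_1).
\end{equation}
The matrix $(e_{ij})$ is real, symmetric and $O(\ep)$ in $W^{1,\infty}$. In particular $|h_y|_0\le C\mathcal A$. It remains to estimate $|h_y+\mu h|_0$.

(1) Take the Fourier transform in $x'$. For $\fm\in\mathbb C$ put
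\[
I(\fm)=\Re\int_0^\infty(\mu^2h-h_{yy})(h_y+\fm h)^*\,dy .
\]
This is affine in $\fm$. With $l=\Im\mu^2$ and $\fm_0=\eta^{-1}+i\eta l$, integration by parts gives
\begin{align*}
I(\mu)&=\tfrac12|h_y+\mu h|^2(0)+\Re\mu\int_0^\infty|h_y+\mu h|^2dy,\\
I(\fm_0)&=\big(\tfrac12|h_y|^2-\tfrac12\Re\mu^2\,|h|^2+\Re(h_y\fm_0^*h^*)\big)(0)\\
&\quad+\int_0^\infty\big(\eta^{-1}|h_y|^2+(\eta l^2+\eta^{-1}\Re\mu^2)|h|^2-l\Im(hh_y^*)\big)dy .
\end{align*}
Suppose $|\mu|\le\eta|l|/2$. Then the last integrand is nonnegative. Also $|l|\le|\mu|^2$ forces $|l|\ge4\eta^{-2}$, so $|\mu|+|\fm_0|\le C\eta\Lambda$. Hence
\[
I(\fm_0)\ge\tfrac18|h_y+\mu h|^2(0)-C\eta^2\Lambda^2|h(0)|^2 .
\]

Let $0\le\vartheta\le1$ be a smooth function of $\eta^4l^4/|\mu|^4$ that equals $1$ where $|\mu|\ge\eta|l|/2$ and $0$ where $|\mu|\le\eta|l|/4$. Since $\tau_1\neq\tau_2$, we have $|\mu|+|l|\ge c_0\Lambda$. So $|\mu|\ge c_0\eta\Lambda$ on the support of $\vartheta$. On this support and for large $\xi$, $\Re\mu$ is an elliptic symbol of order $1$ where $\Re\mu^2>0$, and of order $0$ where $\Re\mu^2<0$. Therefore
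\[
\fm=\vartheta^2\mu+(1-\vartheta^2)\fm_0,\qquad\varrho=\vartheta\sqrt{\Re\mu}
\]
are symbols of orders $1$ and $1/2$. Let $(\cdot,\cdot)$ be the scalar product of $H^0_*(\Omega)$. Integration in $\xi$ gives
\begin{equation}\label{mult}
\tfrac18|h_y+\mu h|_0^2+\|\varrho(h_y+\mu h)\|_0^2\le C\eta^2|h|_1^2+\Re\big((\mu^2-\pd_y^2)h,\ h_y+\fm h\big).
\end{equation}

(2) Insert \eqref{wave} on the right. The term with $F_0$ is at most $C_\eta\|F_0\|_0\mathcal A$. The pairing of $\sum e_{ij}h_{ij}$ with $h_y$ is $O(\ep\mathcal A^2)$, because
\[
\sum e_{ij}h_{ij}h_y=\sum\pd_i(e_{ij}h_jh_y)-\tfrac12\pd_y\sum e_{ij}h_ih_j+O(\ep|\nabla h|^2).
\]
After one integration by parts, the pairing with $\fm h$ is $-\Re\sum(e_{ij}h_j,\fm h_i)$, up to an error $C_\eta\ep\mathcal A^2$. Write $\fm=i\Im\fm+\varrho^2+(1-\vartheta^2)/\eta$. The first part is skew-adjoint and contributes only the commutators $[e_{ij},\Im\fm]$. By (P3), the whole pairing is at most $C_\eta\ep(\mathcal A^2+\|\varrho\nabla h\|_0^2)$.

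Finally, for each $\xi$,
\[
\varrho^2\!\int(|h_y|^2+|\mu h|^2)\,dy=\varrho^2\!\int|h_y+\mu h|^2dy+\varrho^2\Re\mu\,|h(0)|^2+\vartheta^2l\!\int\Im(hh_y^*)\,dy .
\]
Thus $\|\varrho\nabla h\|_0^2\le C_\eta(\|\varrho(h_y+\mu h)\|_0^2+\mathcal A^2)$. For $\ep\le\ep(\eta)$ this term is absorbed in \eqref{mult}, and the lemma follows.
\end{proof}

\subsubsection{Estimate of the incoming wave}

\begin{lemma}\label{incoming}
Let $P$ be admissible and let $W\in H_*^{m+2}$ satisfy \eqref{para}. Put $\hat n=T_N\cdot V$. Then
\[
\big|\chi\big(T_{\chi_1(1-r_P)}\hat n-T_{\chi_1r_P}h\big)\big|_{m+1}\le C(\|F_1\|_{0,m+1}+\|F_2\|_{1,m})+C\sqrt\ep\,(\|W\|_m+|h|_m+|\hat n|_m).
\]
\end{lemma}

\begin{proof}
Put $\mathcal S=\|F_1\|_{0,m+1}+\|F_2\|_{1,m}+\ep\|W\|_m$, which we may assume finite. The sign $\equiv$ means equality up to a term whose norm $\|\cdot\|_{0,m+1}$ is at most $C\mathcal S$.

(1) \emph{A scalar equation.} On $\cV$ the symmetric matrix
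\[
\mathbb M=\mathbb B+\lambda_PB_2=\begin{pmatrix}d_PI&K\\K^T&\kappa d_P\end{pmatrix}
\]
has a one-dimensional kernel, spanned by the transpose of $\ell_0=(-K^T,d_P)/(d_P+\mu_P)$. The number $\ell_0B_2\ell_0^T$ is bounded away from zero, since it equals $-2d\mu/(d+\mu)^2$ at $\bar P$. Put
\[
\ell=\chi_1\ell_0,\qquad\lambda=\chi_2\lambda_P+1-\chi_2,\qquad\cD=\pd_y-T_\lambda,\qquad Y=T_{B_2}W,\qquad Z=T_\ell Y .
\]
By \eqref{para}, $\pd_yY=-T_{\mathbb B}W+T_{E+\pd_yB_2}W+F_1+F_2$. Since $\ell\mathbb M=0$, the second-order formula in (P2) gives
\[
\cD Z\equiv T_eW+T_\ell F_2 .
\]
The row $e$ is linear in $\nabla P$ and $E$, and is supported in $\operatorname{supp}\chi_1$. The symbols $e\in\Gamma^0_1$ and $\pd_ye\in\Gamma_0^0$ have size $\ep$.

The matrix $\mathbb M'=\mathbb M+\Lambda B_2\ell_0^T\ell_0B_2$ is invertible, with inverse of order $-1$. Indeed, multiplying $\mathbb M'X=0$ by $\ell_0$ gives $\ell_0B_2X=0$; then $\mathbb MX=0$, and so $X=0$. With $\ell'=e\mathbb M'^{-1}$ and $e_0=\Lambda\ell'B_2\ell_0^T$ we have
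\[
e=\ell'\mathbb M+e_0\ell B_2+e',\qquad e'=(1-\chi_1)e_0\ell_0B_2 .
\]
The first-order formula in (P2) gives
\[
\cD T_{\ell'}Y\equiv-T_{\ell'\mathbb M}W,\qquad\cD T_{\ell/\lambda}F_2\equiv-T_\ell F_2,\qquad T_{e_0\ell B_2}W\equiv T_{e_0}Z .
\]
Hence $\tilde Z=Z+T_{\ell'}Y+T_{\ell/\lambda}F_2$ satisfies $\tilde Z\equiv Z$ and
\begin{equation}\label{scalar}
\cD\tilde Z\equiv T_{e_0}\tilde Z+T_{e'}W .
\end{equation}

(2) \emph{A cone that shrinks in $x$.} Let $\varphi(t)=e^{-1/t}$ for $t>0$ and $\varphi(t)=0$ otherwise. Let $\theta_1\in C_c^\infty(\R)$ equal $1$ on $[-2,2]$. With a large fixed constant $K_0$, put
\[
t=\chi_0(\xi)-K_0\ep\int_{-\infty}^{x/R}\theta_1^2,\qquad\gamma=\Lambda^{m+1}\varphi(t),\qquad J=T_\gamma\tilde Z .
\]
The symbol $\gamma$ is supported in $\operatorname{supp}\chi_0$, so $\gamma e'=0$. It differs by size $\ep$ from a symbol independent of $x'$. By (P2) and \eqref{hyp}, the commutator $[T_\gamma,T_\lambda]$ has the symbol $\pd_\xi\gamma\cdot\pd_{x'}\nu-\pd_{x'}\gamma\cdot\pd_\xi\nu$, up to $\ep O_m$. So \eqref{scalar} gives
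\[
\cD J=T_{e_1}J+T_{\gamma'}\tilde Z+G,\qquad\|G\|_0\le C\mathcal S .
\]
Here $e_1$ has order $0$ and size $\ep$; it includes the term in which $\pd_\xi$ falls on $\Lambda^{m+1}$. The other symbol is $\gamma'=\Lambda^{m+1}\varphi'(t)\,\omega_0$, with
\[
\omega_0=\frac{K_0\ep}{R}\,\theta_1(x/R)^2\Big(\pd_{\xi_1}\nu+\frac{R}{K_0\ep}\,\pd_\xi\chi_0\cdot\pd_{x'}\nu\Big).
\]
We have used that $\pd_{x'}\nu=0$ for $|x|\ge2R$.

By \eqref{adm} and \eqref{hyp}, the last bracket is bounded in $\Gamma^0_2$ on $\cV$, and it is at least $c_0/2$ if $K_0$ is large. Since $\varphi\varphi'=(\varphi/t)^2$, the product $\gamma\gamma'$ is the square of a real symbol in $\Gamma_2^{m+1}$ of size $\sqrt\ep$. Applying \eqref{real} twice, we get for each $y$
\[
\Re\langle T_{\gamma'}\tilde Z,J\rangle_0\ge-C\ep|\tilde Z|_m^2 .
\]
At $\bar P$ we have $\Re\lambda\ge c_0$. By \eqref{hyp} and \eqref{skew}, it follows that
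\[
\tfrac12\pd_y|J|_0^2\ge c_0|J|_0^2-C|G|_0^2-C\ep|\tilde Z|_m^2 .
\]
This computation is justified: \eqref{para} shows that $\|F_2\|_{0,m+1}<\infty$, and so $J\in H^1_*(\Omega)$. Integration over $y>0$ gives
\[
\big|J|_{y=0}\big|_0\le C(\mathcal S+\sqrt\ep\,\|W\|_m).
\]

(3) \emph{The trace.} On $\operatorname{supp}\chi$ we have $t\ge1/2$, so $\chi\Lambda^{m+1}=T_{\chi/\varphi(t)}T_\gamma+\ep O_m$. On $y=0$ we have $b=0$, hence $Y=(T_Nh,\hat n)$ and
\[
|\tilde Z-Z|_{m+1}\le C(\ep|Y|_m+\|F_2\|_{1,m}),\qquad Z=T_{\chi_1(1-r_P)}\hat n-T_{\chi_1r_P}h+\ep O_{-1}h .
\]
Together with the bound on $J$, these relations prove the lemma.
\end{proof}

\subsubsection{Proof of Theorem \ref{coercive}}

By \eqref{Ha} and $h=\pi-\cF$, we have $|h+n|_m\le C(\cN+\cR)$. So Lemma \ref{oneside} gives the bound on $[W]_m$. The same bound follows for $|\cF|_m$ and, by \eqref{Hb}, for $|\hat n|_m$.

Put $\mathcal E=(\eta+\sqrt\ep)\cN+C_\eta\cR$. Substitute $h=\pi-\cF$, \eqref{Ha} and \eqref{Hb} into Lemmas \ref{trace} and \ref{incoming}. Since $|d+\mu|\ge c_0\Lambda$ and $(1-r_P)d_P=\sigma_P$, we obtain
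\[
|\cF^\pm-r_\pm\pi\pm\sigma_\pm\psi|_m+\big|\chi\big(\cF^\pm-T_{\chi_1r_{P^\pm}}\pi\pm T_{\chi_1\sigma_{P^\pm}}\psi\big)\big|_{m+1}\le C\mathcal E .
\]
In $\cG_2$ the terms with $\pi$ cancel. By (P2),
\[
|\cG_2+\Delta\psi|_m+|\chi\cG_2+T_{\chi\Delta_P}\psi|_{m+1}\le C\mathcal E .
\]
Now use $\varsigma\Re\Delta\ge c_0$ on $\cV$. Treat $\Delta_P-\Delta$ by \eqref{hyp} and \eqref{skew}. With \eqref{ell} this gives
\begin{align*}
-\langle\cG_2,M\psi\rangle_m&=-\langle\cG_2,\Delta\psi\rangle_m-\langle\chi\cG_2,\varsigma\chi\psi\rangle_{m+1}\\
&\ge|\Delta\psi|_m^2+c_0|\chi\psi|_{m+1}^2-C\mathcal E\cN\ \ge\ c_1|\psi|_{m+1}^2-C\mathcal E\cN
\end{align*}
for some $c_1>0$. By \eqref{ell} again,
\[
\langle\cG_1,\pi\rangle_m\ge c_1|\pi|_m^2-C|\psi|_{m+1}^2-C\mathcal E\cN .
\]
Choose $\beta_0$ small, then $\eta$, then $\ep$, and add the two inequalities. \qed

\section{Approximation Scheme}

\subsection{Compatibility conditions and the first approximate solution}

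We use the following consequence of the chain rule and Sobolev's inequality. Let $j\ge6$, and let $\Theta\in\cX^j$ vanish on $y=0$, with $1+\Theta_y$ bounded below by a positive constant. Then the change of variable $y\mapsto y+\Theta$ has an inverse of the same form, and both preserve $H^i$ for $i\le j$.

The data of Theorem \ref{main} give $U_0-\bar U\in H^{k+5/2}$ and $\tilde\Psi_0\in H^{k+7/2}$. For $1\le j\le k+2$ the equations give $U_j\in H^{k+5/2-j}$ and $\Psi_j\in H^{k+7/2-j}$. By the inverse trace theorem, these are the Taylor coefficients at $x=0$ of functions $U^a,\Psi^a$ with
\[
U^{a,\pm}-\bar U_\pm\in H^{k+3}(\Omega),\qquad\Psi^{a,\pm}\mp y\in H^{k+4}(\Omega),
\]
supported in $|x|<1$ and of norm $O(\delta)$.

Add $e^{-y}(\Psi^{a,+}-\Psi^{a,-})|_{y=0}$ to $\Psi^{a,-}$, and correct $p^{a,-}$ in the same way. Then replace $v^a$ by $u^a\Psi^a_x+w^a\Psi^a_z$. This costs one derivative. By compatibility, it does not change $U_j$ for $j\le k+1$ or $\Psi_j$ for $j\le k+2$. The boundary conditions now hold exactly. The residual of the Euler equations lies in $H^{k+1}$, and its $x$-derivatives of order at most $k$ vanish at $x=0$.

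Pass to the variables of \S3.1. We obtain $(W^a,\psi^a)$, supported in $|x|<1$, which takes the initial data and solves \eqref{flat} with a source $f^a$. Put $f=f^a$ for $x<0$ and $f=0$ for $x>0$. Then
\begin{equation}\label{source}
\|W^a\|_{k+2}+|\psi^a|_{k+3}+\|f\|_{k+1}\le C\delta .
\end{equation}

\subsection{Description of the scheme}

Fix $\theta\in C_c^\infty(-2,2)$ with $\theta=1$ on $[-1,1]$. Define $P[W,\psi]$ by
\[
a=\bar a+\theta(x)V',\qquad q=\pm\theta(x)\nabla'\psi,\qquad b=\theta(x)(n-n|_{y=0}),\qquad\kappa=c^{-2}(\theta(x)h),
\]
where $n=v-q\cdot V'$. We shall solve, for all $x\in\R$,
\begin{equation}\label{cut}
L_{P[W,\psi]}W=f\quad\text{in }\Omega,\qquad n^\pm=\pm d_\pm\psi,\quad h^+=h^-\quad\text{on }y=0 .
\end{equation}
For $|x|\le1$ this is \eqref{flat} with the source $f$, since then $b=v-a\cdot q$.

The definition of $b$ makes $D$ tangent to the boundary even when the boundary conditions fail. We can therefore decouple the two sides. Given $(\pi,\psi)$, consider on each side
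\begin{equation}\label{half}
L_{P[W,\psi]}W=f\quad\text{in }\Omega,\qquad h+n=\pi\pm d\psi\quad\text{on }y=0 .
\end{equation}
Its solutions solve \eqref{cut} as soon as the two functions
\[
\cF^\pm=\pi-h^\pm|_{y=0}=n^\pm|_{y=0}\mp d_\pm\psi
\]
vanish. Put $\cN=|\pi|_k+|\psi|_{k+1}$.

\begin{lemma}\label{picard}
There is $\delta_1>0$ such that, for smooth compactly supported $f,\pi,\psi$ with $\|f\|_k+\cN\le\delta_1$, problem \eqref{half} has a unique solution $W\in H_*^{k+2}$ with $[W]_k\le C(\|f\|_k+\cN)$. If $f$ is fixed and $(\pi,\psi)$ varies in a finite-dimensional space, then $W$ varies continuously in $H_*^{k+1}$.
\end{lemma}

\begin{proof}
Let $W_0=0$, and let $W_{i+1}$ solve the linear problem of Lemma \ref{oneside} with $P=P[W_i,\psi]$ and $g=\pi\pm d\psi$. For $j=k,k+2$, as long as $[W_i]_k$ is small,
\[
\|P[W_i,\psi]-\bar P\|_{\cX^j}\le C([W_i]_j+|\psi|_{j+1}).
\]
By induction, all the coefficients are admissible with $R=1$ and $\ep=C\delta_1$, and $[W_i]_k\le C(\|f\|_k+\cN)$. Estimate \eqref{energy2} gives $[W_{i+1}]_{k+2}\le C'+C\delta_1[W_i]_{k+2}$, where $C'$ depends on higher norms of the data. Estimate \eqref{energy} with $j=0$ gives
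\[
[W_{i+1}-W_i]_0\le C\delta_1[W_i-W_{i-1}]_0 .
\]
So the sequence converges and is bounded in $H_*^{k+2}$. The same estimate for differences gives uniqueness, and continuous dependence in $H^0_*$. Interpolation gives continuity in $H_*^{k+1}$.
\end{proof}

Choose increasing finite-dimensional spaces $\mathbb E_j$ of pairs of real functions in $C_c^\infty(\R^2)$, whose union is dense in $H_*^k\times H_*^{k+2}$. Choose smooth compactly supported $f_j\to f$ in $H_*^{k+1}$. The scheme consists in finding $(\pi_j,\psi_j)\in\mathbb E_j$ such that
\begin{equation}\label{galerkin}
\mathcal B(\cF_j;\pi',\psi')=0\qquad\text{for all }(\pi',\psi')\in\mathbb E_j .
\end{equation}
Here $m=k$. Both $\cF_j$ and the coefficients in $\mathcal B$ come from the solution $W_j$ of \eqref{half} with data $(f_j,\pi_j,\psi_j)$.

\section{Estimates of Approximate Solutions and Convergence}

\subsection{Proof of the main result}

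We deduce Theorem \ref{main} from two propositions, which are proved in \S5.2 and \S5.3. In both, $\delta_0>0$ is a small constant.

\begin{prop}\label{exist}
If $\|f\|_{k+1}\le\delta_0$ and $f=0$ for $|x|\ge2$, then \eqref{cut} has a solution that vanishes for $x\le-2$ and satisfies $[W]_k+|\psi|_{k+1}\le C\|f\|_{k+1}$.
\end{prop}

\begin{prop}\label{causal}
For $i=1,2$, let $(W_i,\psi_i)$ solve \eqref{cut} with source $f_i$, vanish for $x\le-2$, and satisfy $\|W_i\|_5+|\psi_i|_6\le\delta_0$. If $f_1=f_2$ for $x\le X$, then the two solutions coincide for $x\le X$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
(1) \emph{Existence.} By \eqref{source}, Proposition \ref{exist} applies to the source $f$ of \S4.1 and gives $(W,\psi)$. The pair $(W^a,\psi^a)$ solves \eqref{cut} with the source $f^a$. By Proposition \ref{causal}, the two pairs coincide for $x\le0$. Hence $(W,\psi)$ takes the initial data and solves \eqref{flat} for $0\le x\le1$.

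It remains to return to the coordinates of \eqref{problem}. Denote their vertical variable by $\tilde y$. The second equation in \eqref{problem} says that $\tilde y$ is constant on streamlines, that is, $D\tilde y=0$. Equivalently, $\Theta=y\pm\psi-\tilde y$ solves $D\Theta=v$. Its initial value is $\pm\tilde\Psi_0^\pm$, expressed in the variable $y$.

The field $D$ is tangent to the boundary and $P-\bar P$ is small in $\cX^k$. So this transport equation has a unique solution, and the energy method with \eqref{comm} gives $\|\Theta\|_{H^k(\Omega_1)}\le C\delta$. Also $\tilde y=0$ on $y=0$. Thus $y\mapsto\tilde y$ is a change of variable of the type considered in \S4.1. In the new variable, the flow and the functions $\Psi^\pm=\psi\pm y=\pm(\tilde y+\Theta)$ solve \eqref{problem} and have the stated regularity.

(2) \emph{Uniqueness.} Take another solution of class $H^{s-7}(\Omega_X)$. As $s-7>13/2$, in the variables of \S3.1 its flow and its front are of class $H^6$. The equations determine their $x$-derivatives of order at most $5$ at $x=0$. So the difference of the two solutions, extended by zero to $x<0$, is in $H^6$.

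Let $x_0\in[0,X]$ be the largest number such that the difference vanishes for $x\le x_0$, and suppose $x_0<X$. If $x_1>x_0$ is close to $x_0$, the $H^6$ norm of the difference on $\{x<x_1\}$ is as small as we wish. Extend it across $x=x_1$ by a higher-order reflection and add it to $(W,\psi)$. Then restore the boundary conditions of \eqref{cut} by adding to $v^\pm$ and $h^-$ the defects in these conditions, multiplied by $e^{-y}$. The defects are small in $H^5$ and vanish for $x\le x_1$.

We obtain a solution of \eqref{cut} that is small in $H_*^5\times H_*^6$ and whose source equals $f$ for $x\le x_1$. Proposition \ref{causal} shows that the difference vanishes for $x\le x_1$, a contradiction. So the flows and fronts agree, and the transport equation in (1) then determines $\Psi^\pm$.
\end{proof}

\subsection{Estimates and convergence of the scheme}

\begin{proof}[Proof of Proposition \ref{exist}]
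(1) \emph{Coercivity.} Let $f,\pi,\psi,W$ be as in Lemma \ref{picard}, and let $\ep=C\delta_1$. We check the hypotheses of Theorem \ref{coercive} with $m=k$. The left side of \eqref{Ha} equals $\|f\|_k$.

Put $Y=e^{-x}(W,\nabla'\psi,n|_{y=0})$. For each $y$ its norm in $H^{k-1}(\R^2)$ is $O(\ep)$. We have $B_i-\bar B_i=G_i(x,Y)$ with $G_i$ as in (P4). Write $X_i=e^{-x}\pd_iW$. By (P4), entry by entry and without the weight,
\[
G_iX_i=T_{G_i}X_i+T_{X_i}T_{\pd_YG_i}Y+\text{a remainder},
\]
and the $H^{k+1}(\R^2)$ norm of the remainder is at most $C\ep\|X_i(y)\|_{H^{k-1}}$.

Split the middle term according to the components of $Y$. By (P2), the part that contains $W$ has the form $-T_EW+\ep O_{-1}W$, with $\|E\|_{W^{1,\infty}}\le C\ep$. Call the other part $-F_2$. It contains $\nabla'\psi$ and $n|_{y=0}$, which do not depend on $y$, so $\pd_y$ falls only on the symbols. Since $X_i$ and $\pd_yX_i$ belong to $L^2_yL^\infty_{x'}$, we get \eqref{para} with
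\[
\|F_1\|_{0,k+1}\le\|f\|_{k+1}+C\ep\|W\|_k,\qquad\|F_2\|_{1,k}\le C\ep(|\psi|_{k+1}+|n|_k).
\]

On the boundary, $T_N\cdot V-n=(q-T_q)\cdot V'$. By (P4) and (P2), this equals $\pm T_{a-\bar a}\cdot\nabla'\psi$ up to an error at most $C\ep(\|W\|_k+|\psi|_{k+1})$ in $H^{k+1}_*$. As $n=\cF\pm d\psi$, we obtain \eqref{Hb} with $\cR=C(\|f\|_{k+1}+\ep\cN)$. For small $\delta_1$, Theorem \ref{coercive} gives
\begin{equation}\label{acute}
\mathcal B(\cF;\pi,\psi)\ge c_0\cN^2-C\|f\|_{k+1}^2 .
\end{equation}

(2) \emph{Solution of the scheme.} We may assume $f\neq0$ and $\|f_j\|_{k+1}\le2\|f\|_{k+1}$. Take $C_1$ large and then $\delta_0$ small. On the ball $\cN\le C_1\|f\|_{k+1}$ of $\mathbb E_j$, Lemma \ref{picard} shows that $(\pi,\psi)\mapsto\mathcal B(\cF;\cdot,\cdot)$ is a continuous map into the dual of $\mathbb E_j$. By \eqref{acute}, its value on $(\pi,\psi)$ is positive on the boundary of the ball. By Brouwer's theorem the map has a zero. This solves \eqref{galerkin}, with
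\[
[W_j]_k+|\pi_j|_k+|\psi_j|_{k+1}\le C\|f\|_{k+1}.
\]

(3) \emph{Convergence.} Along a subsequence, $(W_j,\pi_j,\psi_j)$ converges weakly in these norms, and locally in $C^1$. The limit $(W,\pi,\psi)$ solves \eqref{half}, and $\cF_j\rightharpoonup\cF$ in $H_*^k$.

The operators $S_\pm$ depend on $j$, but they also pass to the limit. Their smoothed symbols are uniformly bounded and converge pointwise. After division by $\Lambda^k$, they converge in $L^2(d\xi)$ for each $x'$, by dominated convergence. Hence the paradifferential terms in $\cG_2$ converge pointwise. They are bounded in $H_*^k$, so they converge weakly.

It follows that $\mathcal B(\cF;\pi',\psi')=0$ for all $(\pi',\psi')\in H_*^k\times H_*^{k+2}$. As $M$ never vanishes, $\cG_1=\cG_2=0$. Therefore $\cF=0$, and $(W,\psi)$ solves \eqref{cut}.

(4) \emph{Support.} The functions $F=L_{\bar P}W=(F_V,F_h)$ and $g=v|_{y=0}\mp d\psi$ vanish for $|x|\ge2$. Let $F_v$ be the last component of $F_V$. We have $(\mu^2-\pd_y^2)h=dF_h-\operatorname{div}F_V$ and $h_y=F_v-dv$. Integration against $e^{-\mu y}$ gives
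\[
\mu_\pm\pi\mp d_\pm^2\psi=\int_0^\infty e^{-\mu y}(dF_h-\operatorname{div}F_V)\,dy-F_v|_{y=0}+dg .
\]
The determinant of this system for $(\pi,\psi)$ is \eqref{det}. By Lemma \ref{roots} and homogeneity, its modulus is at least $c_0|\zeta|^2$ for $\Re\zeta_1\ge1$. So the inverse matrix is bounded there and holomorphic in $\zeta_1$. The same is true of $e^{-\mu y}$, as a function with values in $L^2_y$. By the Paley--Wiener theorem, $\pi$ and $\psi$ vanish for $x\le-2$. The energy inequality \eqref{energy} on $\{x<-2\}$ then shows that $W$ vanishes there too.
\end{proof}

\subsection{Estimate of the difference of two solutions}

\begin{proof}[Proof of Proposition \ref{causal}]
Put $W=W_1-W_2$, $\psi=\psi_1-\psi_2$ and $f=f_1-f_2$. Let $P$ be the average of $P[W_1,\psi_1]$ and $P[W_2,\psi_2]$. By Sobolev's inequality, it is admissible with $R=1$ and $\ep=C\delta_0$.

Subtract the two problems \eqref{cut}. Since $n_i|_{y=0}=\pm d\psi_i$, and since $q\cdot V'$ is bilinear, we obtain
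\begin{equation}\label{diff}
L_PW=EW+E'\nabla'\psi+f\quad\text{in }\Omega,\qquad N\cdot V=\pm a\cdot\nabla'\psi,\quad h^+=h^-\quad\text{on }y=0 .
\end{equation}
The matrices $E$ and $E'$ are linear in $(\nabla W_1,\nabla W_2)$. Their coefficients are smooth functions of $x$, $W_i$ and $\nabla'\psi_i$ that vanish for $|x|\ge2$. Thus
\[
\|E\|_{W^{2,\infty}(\Omega)}+\|E'\|_{H^1_yW^{1,\infty}_{x'}}\le C\delta_0 .
\]

Now let $R\ge1$. Replace $W$ and $P$ by $W(\cdot/R)$ and $P(\cdot/R)$, and replace $\psi$ by $R\psi(\cdot/R)$. Replace $E$, $E'$ and $f$ by their dilates divided by $R$. This preserves \eqref{diff} and the bounds on $E$ and $E'$, and the new $P$ is admissible with parameter $R$. The dilated functions still belong to the weighted spaces, because they vanish in the far past.

Apply Theorem \ref{coercive} with $m=1$ and $\pi=h^\pm|_{y=0}$, so that $\cF=0$. In \eqref{para} take
\[
F_1=f+(E-T_E)W-\sum_i(B_i-T_{B_i})\pd_iW,\qquad F_2=E'\nabla'\psi .
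\]
On the boundary,
\[
T_N\cdot V\mp T_{d_P}\psi=(q-T_q)\cdot V'\pm(a-T_a)\cdot\nabla'\psi .
\]
By (P3), the hypotheses \eqref{Ha} and \eqref{Hb} hold with
\[
\cR=C\|f\|_2+C\ep(\cN+[W]_1),\qquad\cN=|\pi|_1+|\psi|_2 .
\]
Since $\mathcal B=0$, we conclude that $\cN+[W]_1\le C\|f\|_2$, with $C$ independent of $R$.

In the original variables $f$ vanishes for $x\le X$. The last estimate therefore gives
\[
\|e^{-Rx}W\|_{L^2(\Omega)}+\|e^{-Rx}\psi\|_{L^2(\R^2)}\le C'R^{C}e^{-RX}\qquad(R\ge1),
\]
with $C'$ independent of $R$. Letting $R\to\infty$ shows that $W$ and $\psi$ vanish for $x\le X$.
\end{proof}

\end{document}
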